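\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}

\title[Nonlinear Realizations of Gaussian Processes]{The Minimal Dimension of Nonlinear Realizations of Gaussian Processes by Nondegenerate Diffusions}
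\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{93E03, 93B20, 60G15, 60J60}
\keywords{Stochastic realization, hidden diffusion, Hankel rank, McMillan degree, realized covariation, Krylov--Safonov estimate}

\begin{document}

\begin{abstract}
We determine which stationary Gaussian processes have the law of a Borel function of a $d$-dimensional uniformly elliptic diffusion with light tails. The coefficients may be merely measurable and time dependent. We prove that every such Gaussian process, stationary or not, has Hankel rank at most $d$, so a nonlinear hidden state never has fewer dimensions than a minimal linear one. A stationary Gaussian process is realizable on all bounded intervals if and only if its Hankel rank is at most $d$ and its limiting realized covariation is nonsingular. It is realizable by a stationary diffusion if and only if, in addition, it has an everywhere nonsingular spectral density. The dimension bound persists under limits in distribution.
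\end{abstract}
\maketitle

\section{Introduction and preliminaries}
\subsection{Introduction}
Gaussian processes are often represented as outputs of hidden Markov systems, because a finite-dimensional state makes simulation, filtering and control tractable. The cost of these tasks grows quickly with the dimension of the state. For linear systems the smallest possible dimension is classical: it is the \emph{Hankel rank}, the rank of the covariance between the past and the future of the process. It is natural to ask whether nonlinear dynamics and a nonlinear readout can do better. In this article we show that they cannot, as long as the hidden state is a nondegenerate diffusion with light tails.

We consider systems of the form
\begin{equation}\label{eq:system}
	\dd X_t=b(t,X_t)\dd t+a(t,X_t)^{1/2}\dd W_t,\qquad Y_t=f(t,X_t),
\end{equation}
where $X$ takes values in $\R^d$, the matrix $a$ is bounded and uniformly positive definite, and $a$, $b$ and $f$ are Borel measurable. The growth conditions are given in Section~\ref{sec:setting}. They hold, for instance, if $b$ grows linearly and $X_0$ is deterministic or Gaussian. We call \eqref{eq:system} a \emph{realization} of a given process if $Y$ has the same finite-dimensional distributions as that process. Deciding whether a realization exists and finding its minimal dimension are the basic questions of the weak stochastic realization problem; see the survey \cite{vanSchuppen}.

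Our main result is that
\begin{equation}\label{eq:main}
	Y\text{ is Gaussian}\quad\Longrightarrow\quad \text{the Hankel rank of }Y\text{ is at most }d.
\end{equation}
The linear proof of this inequality does not carry over. Second moments alone give no bound: a function of a scalar Ornstein--Uhlenbeck process has a covariance of the form $\sum_k c_k^2e^{-k|t|}$, which typically has infinite Hankel rank. Counting the coordinates of the Gaussian predictor does not help either. The predictor need not be a function of the hidden state, and Borel maps do not preserve dimension.

We count singular values instead. If a Gaussian process has Hankel rank $n$, then the operator of conditional expectation from its future to its past has at least of order $L^n$ singular values above $e^{-L}$. This operator factors through the transition operator of $X$. We show that the latter has at most of order $L^d$ singular values above $e^{-L}$, once an exponentially unlikely event is removed. Comparing the exponents gives \eqref{eq:main}.

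A second obstruction comes from the realized covariation, which detects noise regardless of the drift. We prove that a nontrivial Gaussian output of \eqref{eq:system} cannot be smoother than Brownian motion. For stationary Gaussian processes the two obstructions lead to necessary and sufficient conditions, both for time-dependent and for stationary realizations. In either case a nonlinear realization in dimension $d$ exists exactly when a nondegenerate linear one does.

The linear theory goes back to Doob \cite{Doob} and was developed by Akaike \cite{Akaike}, Faurre \cite{Faurre} and Lindquist and Picci \cite{LP85,LP15}. For finite hidden Markov chains, the number of states is bounded below by a rank of the same kind \cite{Gilbert}. Abstract nonlinear state spaces were studied in \cite{LMP,TaylorPavon}. The closest results on the dimension of nonlinear diffusion realizations use differential geometry. They include Hijab's Lie rank \cite{Hijab}, revisited in \cite{VR}, and the theory of finite-dimensional realizations of stochastic evolution equations \cite{BjorkSvensson,FT}. These results require smooth systems and prescribe the output as a functional of a given driving noise. We are not aware of an earlier result that identifies the minimal dimension when only the law of the output is prescribed and the coefficients and the readout are measurable. We do not treat degenerate diffusions or arbitrary tails, and we do not classify the minimal realizations.

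The proof combines several known tools. The Gaussian count uses the Hermite expansion of a bivariate normal law \cite{Lancaster}. The only regularity input is the Krylov--Safonov estimate \cite{KS,Krylov}. Iterating a small gain of compactness to obtain exponential decay of singular values for equations with rough coefficients is an idea from \cite{BH,KRS}. In our setting, adding the ranks of the individual steps would lose one power of $L$ and give the bound $d+1$. We multiply volumes instead, as in Horn's inequality \cite{Horn} and in dimension estimates for attractors \cite{CF}.

Section~\ref{sec:setting} describes the class of hidden diffusions, and Section~\ref{sec:bound} contains the dimension bound. The realizable stationary processes are characterized in Section~\ref{sec:char}. Section~\ref{sec:appl} gives applications to stochastic heat equations and stochastic volatility. The estimates for diffusions that we need are collected in Appendix~\ref{app:estimates}, and the proofs are in Appendix~\ref{app:proofs}.

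\subsection{Preliminaries and notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $B_r(z)$ for an open ball and $v^{\otimes2}=vv^\top$. Inequalities between symmetric or Hermitian matrices refer to their quadratic forms. For probability measures, $\|\mu-\nu\|_{\mathrm{TV}}=\sup_A|\mu(A)-\nu(A)|$. The letters $c$ and $C$ denote positive constants that may change between occurrences.

Let $Y$ be a square-integrable process with values in $\R^p$. For $s<t$, we let $n_Y(s,t)$ be the supremum of the ranks of the matrices
\[
	\Cov\big((Y_{v_1},\dots,Y_{v_k}),(Y_{u_1},\dots,Y_{u_k})\big),\qquad k\in\N,\quad u_i\le s,\quad v_i\ge t.
\]
Suppose now that $Y$ is centered, stationary and mean-square continuous, and put $R(t)=\E[Y_tY_0^\top]$. Its Hankel rank is
\[
	n(Y)=\sup\big\{\rank\big(R(u_i+v_j)\big)_{i,j\le k}:k\in\N,\ u_i,v_j\ge0\big\}.
\]
By Kronecker's theorem, $n(Y)$ is finite exactly when the Laplace transform of $R$ is rational, and it then equals the McMillan degree of that transform. A spectral density $\Phi$, if one exists, is normalized by $R(t)=(2\pi)^{-1}\int e^{i\nu t}\Phi(\nu)\dd\nu$.

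\section{The hidden diffusion}\label{sec:setting}
Let $X=(X_t)_{t\in[0,T]}$ be an adapted $\R^d$-valued process on a filtered probability space $(\Omega,\cF,(\cF_t),\Prob)$. Fix constants $\lambda\in(0,1]$, $K\ge1$ and $q\ge1$.

\begin{assumption}\label{ass:diffusion}
	The coefficients $a$ and $b$ are Borel, $a$ is symmetric, and
	\[
		\lambda I\le a(t,x)\le\lambda^{-1}I,\qquad |b(t,x)|\le K(1+|x|)^q.
	\]
	The process $X$ is Markov with respect to $(\cF_t)$, with a jointly Borel transition function $P_{s,t}(x,\cdot)$ that satisfies the Chapman--Kolmogorov equation. For each $(s,x)$, the stochastic equation in \eqref{eq:system} has a weak solution started from $x$ at time $s$ whose law at each time $t\in[s,T]$ is $P_{s,t}(x,\cdot)$.
\end{assumption}

\begin{assumption}\label{ass:tails}
	We have $\sup_{t\le T}\E\exp(|X_t|^{q+1}/K)\le K$.
\end{assumption}

We call $X$ \emph{admissible} if both assumptions hold for some choice of the constants. Uniqueness in law is not required. A \emph{stationary admissible diffusion} is a stationary Markov process indexed by $\R$ whose restriction to each interval $[0,T]$ is admissible.

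\begin{example}[Drift of linear growth]
	Let $q=1$ and suppose that $\E\exp(\epsilon|X_0|^2)<\infty$ for some $\epsilon>0$. By Gronwall's lemma and the exponential martingale inequality, Assumption~\ref{ass:tails} follows from Assumption~\ref{ass:diffusion} after enlarging $K$. In particular, linear systems with nondegenerate additive noise and a Gaussian initial law are admissible.
\end{example}

\begin{example}[Polynomial confinement]
	Let $q>1$. Suppose that $x\cdot b(t,x)\le C-c|x|^{q+1}$ and that $\E\exp(\epsilon|X_0|^{q+1})<\infty$ for some $\epsilon>0$. Assumption~\ref{ass:tails} then follows from It\^o's formula for $\exp(\epsilon'(1+|x|^2)^{(q+1)/2})$ with small $\epsilon'$. This covers the usual double-well gradient systems.
\end{example}

\begin{remark}[On the role of the noise]
	The Markov property alone gives no dimension bound. Every continuous process has the law of $f(t,U)$ for a Borel function $f$ and a uniform random variable $U$, and the constant process $X_t=U$ is Markov. Nondegenerate noise prevents the state from storing information in arbitrarily fine digits.
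\end{remark}

\section{The dimension bound}\label{sec:bound}
We say that a random vector $\eta$ \emph{lies in the future of $t$} if $\E[\varphi(\eta)\mid\cF_t]$ is almost surely a function of $X_t$ for every bounded Borel function $\varphi$. By the Markov property, this holds for every function of $(X_u)_{u\ge t}$.

\begin{theorem}\label{thm:rank}
	Let $X$ be an admissible diffusion in $\R^d$ and let $0\le s<t\le T$. Let $\xi$ be an $\cF_s$-measurable random vector and let $\eta$ lie in the future of $t$. If $(\xi,\eta)$ is Gaussian, then
	\[
		\rank\Cov(\eta,\xi)\le d.
	\]
\end{theorem}

Applying this to finitely many values of the output gives \eqref{eq:main}.

\begin{corollary}\label{cor:rank}
	Let $X$ be an admissible diffusion in $\R^d$ and let $f$ be Borel. If $Y_u=f(u,X_u)$ is a Gaussian process, then $n_Y(s,t)\le d$ for all $0\le s<t\le T$.
\end{corollary}

The bound is attained by the sum of $d$ independent Ornstein--Uhlenbeck processes with distinct rates.

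\begin{remark}[On observation noise]
	Let $B$ be a Brownian motion independent of $X$, and let $(\cF_t)$ be generated by $X$ and $B$. The increments after time $t$ of $\int_0^\cdot f(u,X_u)\dd u+B$ lie in the future of $t$. Hence Theorem~\ref{thm:rank} also applies to the usual observation model of nonlinear filtering.
\end{remark}

The bound cannot be avoided by approximation unless the constants degenerate. No uniformity of the readouts is needed for this.

\begin{theorem}\label{thm:closure}
	Fix $s<t$. For $k\in\N$, let $X^k$ be admissible diffusions in $\R^d$ with the same constants $\lambda$, $K$ and $q$. Let $\xi^k$ be $\cF^k_s$-measurable and let $\eta^k$ lie in the future of $t$, with dimensions independent of $k$. If $(\xi^k,\eta^k)$ converges in distribution to a Gaussian vector $(\xi,\eta)$, then $\rank\Cov(\eta,\xi)\le d$.
\end{theorem}

\begin{remark}[On other tails]\label{rem:tails}
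	Allow any $q\ge0$, and replace the exponent $q+1$ in Assumption~\ref{ass:tails} by any $\gamma>0$. The proof of Theorem~\ref{thm:rank} then gives
	\[
		\rank\Cov(\eta,\xi)\le d\Big(\frac1\gamma+\max\Big\{\frac12,\frac q\gamma\Big\}\Big).
	\]
	We do not claim that this bound is sharp when it exceeds $d$.
\end{remark}

We next determine the processes for which a realization exists.

\section{Characterization of the realizable processes}\label{sec:char}
In this section $Y=(Y_t)_{t\in\R}$ is a centered, stationary, mean-square continuous Gaussian process in $\R^p$. We assume that $R(0)$ is invertible, which only removes redundant components.

\subsection{The realized covariation}
We recall the linear representation by the predictor space \cite{Akaike,Faurre,LP85}.

\begin{lemma}\label{lem:linear}
	Suppose that $n=n(Y)<\infty$. Then there are a stationary Gauss--Markov process $Z$ in $\R^n$, with components in the closed linear span of $Y$, and matrices $\bA$ and $\bC$ such that
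	\[
		Y_t=\bC Z_t,\qquad \bA+\bA^\top\le0,\qquad \E[Z_tZ_0^\top]=e^{t\bA}\quad(t\ge0).
	\]
\end{lemma}

Thus $R(t)=\bC e^{t\bA}\bC^\top$ for $t\ge0$. With $\Sigma=-\bC(\bA+\bA^\top)\bC^\top$, we obtain
\begin{equation}\label{eq:sigma}
	\E\big[(Y_\Delta-Y_0)^{\otimes2}\big]=\Delta\Sigma+O(\Delta^2).
\end{equation}
The process $Z$ solves a linear equation with diffusion matrix $-(\bA+\bA^\top)$. Hence $\Sigma$ is also the limit in probability of the realized covariation
\[
	\frac1T\sum_{i=1}^{\lfloor T/\Delta\rfloor}(Y_{i\Delta}-Y_{(i-1)\Delta})^{\otimes2}
\]
as $\Delta\downarrow0$; see \cite{JacodProtter}. The next result shows that $\Sigma$ cannot be singular for an output of \eqref{eq:system}. It\^o's formula is not available here, since $f$ is only measurable.

\begin{proposition}\label{prop:smooth}
	Let Assumption~\ref{ass:diffusion} hold, and let $y_t=f(t,X_t)$ be a real centered Gaussian process with $f$ Borel. If $\|y_t-y_s\|_2\le C|t-s|^H$ for some $H>1/2$, then $y_t=0$ almost surely for every $t$.
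\end{proposition}

\subsection{Realizations on bounded intervals}

\begin{theorem}\label{thm:finite}
	For every $d\in\N$, the following statements are equivalent.
	\begin{enumerate}[label=\textup{(\Alph*)}]
		\item For each $T>0$ there are an admissible diffusion $X$ in $\R^d$ and a Borel function $f$ such that $(f(t,X_t))_{t\in[0,T]}$ has the finite-dimensional distributions of $(Y_t)_{t\in[0,T]}$.
		\item Statement \textup{(A)} holds with a Gaussian diffusion $X$ that has linear drift and additive noise, and with a linear map $f$ that does not depend on time.
		\item We have $n(Y)\le d$, and $\Sigma$ is positive definite.
	\end{enumerate}
\end{theorem}

\subsection{Stationary realizations}
If the hidden diffusion is required to be stationary, then spectral atoms and spectral zeros are excluded as well.

\begin{theorem}\label{thm:stationary}
	For every $d\in\N$, the following statements are equivalent.
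	\begin{enumerate}[label=\textup{(\Alph*)}]
		\item There are a stationary admissible diffusion $X$ in $\R^d$ and a Borel function $f$ such that $f(X)$ has the finite-dimensional distributions of $Y$.
		\item Statement \textup{(A)} holds with an Ornstein--Uhlenbeck process $X$ with nondegenerate noise and a linear map $f$.
		\item We have $n(Y)\le d$, and $Y$ has a spectral density that satisfies $\Phi(\nu)\ge c(1+\nu^2)^{-1}I$ for some $c>0$ and all $\nu\in\R$.
	\end{enumerate}
\end{theorem}

In both theorems, the minimal dimension of a realization is therefore $n(Y)$ whenever a realization exists. The equivalence of (B) and (C) in Theorem~\ref{thm:stationary} is a form of the classical strict positive real lemma (cf.\ \cite{LP15}). The new implication is the one from (A) to (C).

\begin{example}[Continuous-time ARMA processes]
	Let $\Phi(\nu)=|p_1(i\nu)/p_2(i\nu)|^2$ with coprime real polynomials satisfying $\deg p_1<\deg p_2=n$. Suppose that the zeros of $p_2$ lie in the open left half-plane and those of $p_1$ in its closure. Then $n(Y)=n$. Realizations in $\R^d$ exist on all bounded intervals if and only if $d\ge n$ and $\deg p_1=n-1$. A stationary realization exists if and only if, in addition, $p_1$ has no zero on the imaginary axis.
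\end{example}

\section{Applications}\label{sec:appl}

\subsection{Local measurements of a stochastic heat equation}
Let $\mathcal A$ be a self-adjoint operator on a Hilbert space, with an orthonormal eigenbasis $(e_k)$ and eigenvalues $0<\alpha_k\uparrow\infty$. Let $U$ be the stationary solution of
\[
	\dd U_t+\mathcal AU_t\dd t=\dd W^Q_t,
\]
where the noise covariance satisfies $Qe_k=\mu_ke_k$ and $\sum_k\mu_k<\infty$. The measurement $Y_t=\langle U_t,\varphi\rangle$ has covariance
\[
	R(t)=\sum_k\frac{\mu_k\langle\varphi,e_k\rangle^2}{2\alpha_k}\,e^{-\alpha_k|t|}.
\]
Let $n\ge1$ be the number of distinct eigenvalues that appear in this sum with a nonzero coefficient. Then $n(Y)=n$, because $R(u+v)$ is the inner product of $e^{-u\,\cdot}$ and $e^{-v\,\cdot}$ in the $L^2$ space of a measure with $n$ atoms. If $n$ is finite, the bound on $\Phi$ in Theorem~\ref{thm:stationary}(C) clearly holds. We conclude that $Y$ has an admissible realization in $\R^d$ on all bounded intervals if and only if $d\ge n$. A nonlinear closure of admissible type must therefore keep one dimension for every time scale seen by the measurement.

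\subsection{The number of factors in a stochastic volatility model}
The observed process need not be Gaussian. It is enough that Gaussian variables can be recovered from it locally in time. In the $n$-factor Bergomi model \cite{Bergomi}, the price $S^*$ is a positive continuous semimartingale with
\[
	[\log S^*]_t=\int_0^tv(u)e^{G_u}\dd u,\qquad G_t=\sum_{i=1}^nw_i\int_0^te^{-k_i(t-u)}\dd W^i_u.
\]
Here $v$ is deterministic, positive and continuous, $w_i>0$, and the $k_i>0$ are distinct. We assume that the Brownian motions $W^i$ have constant correlations $\rho_{ij}\ge0$.

\begin{corollary}\label{cor:vol}
	Let $X$ be an admissible diffusion in $\R^d$, and let $S$ be a positive continuous semimartingale with $[\log S]_t=\int_0^tf(u,X_u)\dd u$ for a Borel function $f$. If $S$ and $S^*$ have the same law on $[0,T]$, then $d\ge n$.
\end{corollary}

No condition is imposed on the drift of $S$ or on its correlation with $X$. If $(\rho_{ij})$ is nonsingular, the model itself shows that $d=n$ is attained.

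\appendix

\section{Estimates for diffusions with measurable coefficients}\label{app:estimates}
We use two estimates that originate in \cite{KS}. They are the bounded-drift case of Theorems~3.5 and~2.1 in \cite{Krylov}. That paper assumes $d\ge2$, and the case $d=1$ follows by adjoining an independent Brownian coordinate.

\begin{proposition}[Krylov--Safonov]\label{prop:KS}
	Let $Z_u=x+\int_0^u\sigma_v\dd W_v+\int_0^u\beta_v\dd v$ be an It\^o process in $\R^d$ with $|x|<1/2$. Suppose that $\sigma$ is symmetric and positive definite with $\lambda I\le\sigma^2\le\lambda^{-1}I$, and that $|\beta|\le M$ until the exit time $\tau$ of $Z$ from $B_1(0)$.
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item There is a $\delta=\delta(d,\lambda,M)>0$ such that
		\[
			\E\int_0^{\tau\wedge2}\ind_\Gamma(u,Z_u)\dd u\ge\delta
		\]
		for every Borel set $\Gamma\subset[1,2)\times B_1(0)$ that has at least half of the Lebesgue measure of this cylinder.
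		\item For each $s>0$ there are $c,\ell>0$, depending only on $d,\lambda,M$ and $s$, such that $\Prob(|Z_s-z|<r)\ge cr^\ell$ for all $|z|<1/2$ and $r\in(0,1]$.
	\end{enumerate}
\end{proposition}

Part (i) implies that transition probabilities from nearby points overlap.

\begin{lemma}\label{lem:overlap}
	Let Assumption~\ref{ass:diffusion} hold. For each $M>0$ there is a $\theta=\theta(d,\lambda,M)\in(0,1)$ with the following property. If $|b|\le M/r$ on $[u,u+2r^2]\times B_r(z)$, then
	\[
		\|P_{u,u+2r^2}(x,\cdot)-P_{u,u+2r^2}(y,\cdot)\|_{\mathrm{TV}}\le1-\theta,\qquad x,y\in B_{r/2}(z).
	\]
\end{lemma}

\begin{proof}
	By Brownian scaling and translation we may take $r=1$, $u=0$ and $z=0$. Fix a Borel set $A$ and put $\varphi(v,x)=P_{v,2}(x,A)$. At least one of the sets $\{\varphi\ge1/2\}$ and $\{\varphi\le1/2\}$ covers half of $[1,2)\times B_1(0)$. After replacing $A$ by its complement, we may assume that the first one does. Let $\Gamma$ be its intersection with the cylinder. For $|x|<1/2$, let $Z$ be the weak solution started from $x$ at time $0$. The Chapman--Kolmogorov equation and Proposition~\ref{prop:KS}(i) give
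	\[
		1\ge\varphi(0,x)=\int_1^2\E\varphi(v,Z_v)\dd v\ge\frac12\,\E\int_1^2\ind_\Gamma(v,Z_v)\dd v\ge\frac\delta2.
	\]
	Hence $|\varphi(0,x)-\varphi(0,y)|\le1-\delta/2$ for $x,y\in B_{1/2}(0)$, uniformly in $A$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{A counting result for Markov processes}
Let $P$ be a Markov kernel. We call a Borel set $Q$ a \emph{$\theta$-cell} for $P$ if $\|P(x,\cdot)-P(y,\cdot)\|_{\mathrm{TV}}\le1-\theta$ for all $x,y\in Q$. The first lemma is a known comparison of contraction coefficients \cite{DLM}. We include its short proof.

\begin{lemma}\label{lem:dobrushin}
	Let $\mu$ be a probability measure on a $\theta$-cell $Q$ for $P$. Then $\Var_\mu(Pg)\le(1-\theta)\Var_{\mu P}(g)$ for all $g\in L^2(\mu P)$.
\end{lemma}

\begin{proof}
	The operator $P\colon L^2(\mu P)\to L^2(\mu)$ is a contraction. Both $P$ and its adjoint $P^*$ preserve constants and means. Since $P^*$ is a conditional expectation, $P^*\varphi$ has a version with $\osc P^*\varphi\le\osc_Q\varphi$ whenever $\varphi$ is bounded. Moreover, $\osc_QPg\le(1-\theta)\osc g$. For bounded $\varphi$ of mean zero, it follows that
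	\[
		\|(PP^*)^k\varphi\|_{L^2(\mu)}\le(1-\theta)^k\osc_Q\varphi,\qquad k\in\N.
	\]
	The spectral measure of $\varphi$ for the nonnegative self-adjoint operator $PP^*$ is thus supported in $[0,1-\theta]$. By density, $PP^*$ has norm at most $1-\theta$ on the functions of mean zero. This proves the claim.
\end{proof}

The second lemma is the case of Horn's inequality \cite{Horn} that we need. Its point is that the dimension $2N$ does not grow with the number of factors.

\begin{lemma}\label{lem:volume}
	Let $S_j\colon H_{j+1}\to H_j$, $j=0,\dots,L-1$, be contractions between Hilbert spaces. Suppose that each $S_j$ has norm at most $\sigma\le1$ on a closed subspace of codimension at most $N$. Then every subspace $V\subset H_L$ of dimension $2N$ contains a unit vector $g$ with $\|S_0\cdots S_{L-1}g\|\le\sigma^{L/2}$.
\end{lemma}

\begin{proof}
	We may assume that the product is injective on $V$. Each $S_j$ then acts on a $2N$-dimensional image of $V$. This space has an orthonormal basis in which at least $N$ vectors belong to the given subspace. By Hadamard's inequality, $S_j$ multiplies $2N$-dimensional volume by at most $\sigma^N$. The product of the $2N$ singular values of $S_0\cdots S_{L-1}|_V$ is therefore at most $\sigma^{NL}$, and the smallest of them is at most $\sigma^{L/2}$.
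\end{proof}

We combine the two lemmas in a statement about general Markov processes.

\begin{proposition}\label{prop:count}
	Let $X$ be Markov with respect to $(\cF_u)$, and let $s=t_0<\dots<t_L\le t$. For $j<L$, let $D_j$ be a union of at most $N$ disjoint $\theta$-cells for $P_{t_j,t_{j+1}}$. Suppose that
	\[
		\Prob(X_{t_j}\notin D_j\text{ for some }j<L)\le\varepsilon.
	\]
	Let $\cV\subset L^4(\Omega)$ be a linear space of random variables in the future of $t$ such that
	\[
		\|G\|_4\le\kappa\|G\|_2\quad\text{and}\quad\|\E[G\mid\cF_s]\|_2\ge\alpha\|G\|_2,\qquad G\in\cV.
	\]
	If $\alpha>(1-\theta)^{L/4}+\kappa\varepsilon^{1/4}$, then $\dim\cV<2N$.
\end{proposition}

\begin{proof}
	Let $\mu_j$ be the law of $X_{t_j}$, put $P_j=P_{t_j,t_{j+1}}$, and define contractions
	\[
		S_j\colon L^2(\mu_{j+1})\to L^2(\mu_j),\qquad S_jg=\ind_{D_j}P_jg.
	\]
	Suppose that $\int_QP_jg\dd\mu_j=0$ for each of the cells $Q$ in $D_j$. These are at most $N$ continuous linear conditions on $g$. We apply Lemma~\ref{lem:dobrushin} to $\mu_j(\cdot\mid Q)$ for each cell of positive mass and sum over the cells. This gives
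	\[
		\|S_jg\|_{L^2(\mu_j)}^2\le(1-\theta)\sum_Q\int_QP_j(g^2)\dd\mu_j\le(1-\theta)\|g\|_{L^2(\mu_{j+1})}^2.
	\]
	Hence Lemma~\ref{lem:volume} applies with $\sigma=(1-\theta)^{1/2}$.

	For $G\in\cV$ we have $\E[G\mid\cF_{t_L}]=g(X_{t_L})$ for some $g\in L^4(\mu_L)$. The map $G\mapsto g$ is linear, and it is injective because $\alpha>0$. If $\dim\cV\ge2N$, then Lemma~\ref{lem:volume} yields a nonzero $G\in\cV$ with
	\[
		\|S_0\cdots S_{L-1}g\|_{L^2(\mu_0)}\le(1-\theta)^{L/4}\|g\|_{L^2(\mu_L)}\le(1-\theta)^{L/4}\|G\|_2.
	\]
	Let $\Omega_0$ be the event that $X_{t_j}\in D_j$ for all $j<L$. By the Markov property,
	\[
		\E[G\mid\cF_s]=(S_0\cdots S_{L-1}g)(X_s)+\E\big[g(X_{t_L})\ind_{\Omega_0^c}\mid\cF_s\big].
	\]
	By the inequalities of Jensen and H\"older, the last term has $L^2$ norm at most $\|G\|_4\,\varepsilon^{1/4}$. Thus $\alpha\le(1-\theta)^{L/4}+\kappa\varepsilon^{1/4}$, which is a contradiction.
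\end{proof}

\subsection{Proofs of Section~\ref{sec:bound}}
We first count the cells of an admissible diffusion.

\begin{lemma}\label{lem:cells}
	Let $X$ be admissible and let $s<t$. There are $\theta\in(0,1)$ and $C_0<\infty$, depending only on $d,\lambda,K,q$ and $t-s$, with the following property. For every $L\in\N$, times $t_j$ and sets $D_j$ as in Proposition~\ref{prop:count} exist with
	\[
		N\le C_0L^d,\qquad \varepsilon=\varepsilon_L:=KLe^{-L/K}.
	\]
\end{lemma}

\begin{proof}
	Put $c_0=\min\{1,(t-s)/2\}$ and
	\[
		\varrho=L^{1/(q+1)},\qquad r=c_0^{1/2}\varrho^{-q},\qquad t_j=s+2jr^2.
	\]
	Since $q\ge1$, we have $\varrho^{2q}\ge L$, so $t_L\le t$. Let $D_j=[-\varrho,\varrho]^d$ for all $j$. We partition this set into cubes of diameter at most $r/4$. The number of cubes needed is at most
	\[
		C(\varrho/r)^d\le C_0\varrho^{(q+1)d}=C_0L^d.
	\]
	On the $r$-neighborhood of $D_j$ we have $|b|\le M\varrho^q\le M/r$ with $M=K(2+\sqrt d)^q$. By Lemma~\ref{lem:overlap}, each cube is a $\theta$-cell for $P_{t_j,t_{j+1}}$, and $\theta$ does not depend on $L$. Finally, Assumption~\ref{ass:tails} and Markov's inequality give $\Prob(X_{t_j}\notin D_j)\le Ke^{-\varrho^{q+1}/K}=Ke^{-L/K}$. Summing over $j<L$ completes the proof.
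\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
	Let $n=\rank\Cov(\eta,\xi)\ge1$. We pass to canonical variables by applying affine maps to $\xi$ and $\eta$ separately. We may then assume that both are standard Gaussian vectors in $\R^n$ and that $\E[\xi_i\eta_j]=\rho_i\delta_{ij}$ with $\rho_i\in(0,1]$. Put $\rho=\min_i\rho_i$.

	Let $\mathcal P_m$ be the space of polynomials on $\R^n$ of degree at most $m$. The normalized Hermite polynomials $h_k$, with $k\in\N_0^n$ and $|k|\le m$, form an orthonormal basis of $\mathcal P_m$ for the standard Gaussian measure. Mehler's formula states that
	\begin{equation}\label{eq:mehler}
		\E[h_k(\eta)\mid\xi]=\rho_1^{k_1}\cdots\rho_n^{k_n}\,h_k(\xi).
	\end{equation}
	Let $\cV=\{\pi(\eta):\pi\in\mathcal P_m\}$. Since $\xi$ is $\cF_s$-measurable, every $G\in\cV$ satisfies
	\[
		\|\E[G\mid\cF_s]\|_2\ge\|\E[G\mid\xi]\|_2\ge\rho^m\|G\|_2.
	\]
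	Gaussian hypercontractivity gives $\|G\|_4\le3^{m/2}\|G\|_2$; see \cite[Chapter~5]{Janson}.

	Take $\theta$ from Lemma~\ref{lem:cells}. Fix $J\in\N$ so large that $(1-\theta)^{J/4}<\rho$ and $\sqrt3\,e^{-J/(4K)}<\rho$, and let $L=Jm$. For all sufficiently large $m$,
	\begin{equation}\label{eq:margin}
		(1-\theta)^{L/4}+2\cdot3^{m/2}\varepsilon_L^{1/4}<\tfrac12\rho^m.
	\end{equation}
	Proposition~\ref{prop:count} now gives
	\[
		\frac{m^n}{n!}\le\binom{m+n}{n}=\dim\cV<2C_0(Jm)^d.
	\]
	Letting $m\to\infty$ shows that $n\le d$.
\end{proof}

For Remark~\ref{rem:tails}, take $\varrho=L^{1/\gamma}$ and $r=c_0^{1/2}\min\{L^{-1/2},\varrho^{-q}\}$ in the proof of Lemma~\ref{lem:cells}. The bound on $\varepsilon$ is unchanged, and $N\le C(\varrho/r)^d$ gives the stated exponent.

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
	We apply to $\xi^k$ and $\eta^k$ the affine maps that put $(\xi,\eta)$ into canonical form. Suppose that $n>d$. The constants in Lemma~\ref{lem:cells} do not depend on $k$. We can therefore fix $m$ and $L=Jm$ such that \eqref{eq:margin} holds and $\binom{m+n}{n}\ge2C_0L^d$.

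	For $\pi\in\mathcal P_m$ with $\|\pi(\eta)\|_2=1$, let $\hat\pi(\xi)$ be $\E[\pi(\eta)\mid\xi]$ divided by its $L^2$ norm. By \eqref{eq:mehler}, $\hat\pi\in\mathcal P_m$ and $\E[\pi(\eta)\hat\pi(\xi)]\ge\rho^m$. Let $\chi\colon\R^n\to[0,1]$ be continuous, compactly supported and equal to one on a large ball. Put
	\[
		G=(\chi\pi)(\eta^k),\qquad F=(\chi\hat\pi)(\xi^k).
	\]
	We first let $k\to\infty$ and then let the ball increase to $\R^n$. The quantities $\E G^2$, $\E G^4$, $\E F^2$ and $\E[FG]$ converge to the corresponding moments of $\pi(\eta)$ and $\hat\pi(\xi)$. The convergence is uniform in $\pi$, because $\pi$ and $\hat\pi$ range over a bounded subset of a finite-dimensional space. For suitable $\chi$ and $k$, all these $G$ are therefore nonzero and satisfy
	\[
		\|G\|_4\le2\cdot3^{m/2}\|G\|_2,\qquad\|\E[G\mid\cF^k_s]\|_2\ge\frac{\E[FG]}{\|F\|_2}\ge\tfrac12\rho^m\|G\|_2.
	\]
	The space $\{(\chi\pi)(\eta^k):\pi\in\mathcal P_m\}$ has dimension $\binom{m+n}{n}\ge2N$. In view of \eqref{eq:margin}, this contradicts Proposition~\ref{prop:count}.
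\end{proof}

\subsection{Proofs of Section~\ref{sec:char}}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
	Let $H_t^-$ and $H_t^+$ be the closed linear spans of the components of $Y$ up to time $t$ and from time $t$ on, respectively. Let $\Pi_t$ be the orthogonal projection onto $H_t^-$. The space $\mathcal X_t=\Pi_tH_t^+$ has dimension $n$ and contains the components of $Y_t$. Let the components of $Z_0$ form an orthonormal basis of $\mathcal X_0$, and define $Z_t$ by the time shift. Then $Y_t=\bC Z_t$ for some matrix $\bC$.

	For $t\ge0$ we have $\Pi_0\mathcal X_t=\Pi_0H_t^+\subset\mathcal X_0$. Hence $\Pi_0Z_t=\Psi(t)Z_0$ for a matrix $\Psi(t)$, and the Gaussian process $Z$ is Markov. The identity $\Pi_0=\Pi_0\Pi_s$ for $s\ge0$ shows that $\Psi$ is a semigroup. It is continuous and contractive, so $\Psi(t)=e^{t\bA}$ with $\bA+\bA^\top\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
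	By mean-square continuity it suffices to show that $\Var(y_s)=0$ for $s\in(0,T)$. Let $\mu$ be the law of $X_s$ and choose a cube $D$ with $\mu(D)\ge1/2$. Choose $\varrho$ so large that $B_{\varrho/2}(0)$ contains $D$ and has positive probability under the law of $X_0$. Proposition~\ref{prop:KS}(ii), rescaled to $B_\varrho(0)$, gives constants $c,\ell>0$ such that
	\begin{equation}\label{eq:smallball}
		\mu(B_r(z))\ge cr^\ell,\qquad z\in D,\quad r\in(0,1].
	\end{equation}

	Let $h>0$ be small and put $r=(h/2)^{1/2}$. Partition $D$ into congruent cubes of diameter between $r/8$ and $r/4$. The drift is bounded near $D$. By Lemma~\ref{lem:overlap}, the union of any two adjacent cubes is a $\theta$-cell for $P=P_{s,s+h}$, with $\theta$ independent of $h$.

	Fix $\beta\in(1/2,H)$ and put
	\[
		A_x=\{z:|f(s+h,z)-f(s,x)|\le h^\beta\}.
	\]
	We call $x$ \emph{good} if $P(x,A_x)>1-\theta/2$. By the Markov property, Markov's inequality and the Gaussian tail bound,
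	\[
		\mu(\text{not good})\le\frac2\theta\,\Prob\big(|y_{s+h}-y_s|>h^\beta\big)\le\frac4\theta\exp\big(-ch^{-2(H-\beta)}\big).
	\]
	For small $h$ this is less than the mass of any cube, by \eqref{eq:smallball}. Hence every cube contains a good point.

	Let $x$ and $x'$ be good points in the same cube or in adjacent cubes. Then $P(x',A_x)>\theta/2$ and $P(x',A_{x'})>1-\theta/2$. The sets $A_x$ and $A_{x'}$ therefore intersect, and $|f(s,x)-f(s,x')|\le2h^\beta$. Any two cubes are joined by a chain of at most $Ch^{-1/2}$ adjacent cubes. Thus the values of $f(s,\cdot)$ at the good points of $D$ lie in an interval of length $Ch^{\beta-1/2}$.

	As $h\to0$, the length of this interval tends to zero, while $y_s$ lies in it with probability at least $1/2-o(1)$. This is impossible for a Gaussian variable of positive variance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
	Clearly (B) implies (A). Assume (A). By continuity of $R$, a nonzero minor of $(R(u_i+v_j))$ remains nonzero when all $u_i$ and $v_j$ are slightly increased, so we may take them positive. For large $T$ we have
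	\[
		R(u_i+v_j)=\Cov(Y_{T/2+u_i},Y_{T/2-v_j}),
	\]
	with all times in $[0,T]$. Corollary~\ref{cor:rank} gives $n(Y)\le d$. If $w^\top\Sigma w=0$ for some $w\in\R^p$, then \eqref{eq:sigma} shows that $w^\top Y$ satisfies the hypothesis of Proposition~\ref{prop:smooth} with $H=1$. Hence $w^\top R(0)w=0$, and so $w=0$. This proves (C).

	Assume (C), fix $T$, and take $n$, $\bA$ and $\bC$ from Lemma~\ref{lem:linear}. Put $a_0=-(\bA+\bA^\top)\ge0$, and let $\Pi$ be the orthogonal projection onto $\ker\bC$. The map $\Pi$ is injective on $\ker a_0$. Indeed, if $v\in\ker a_0$ and $\Pi v=0$, then $v=\bC^\top w$ for some $w$. Then $w^\top\Sigma w=v^\top a_0v=0$, so $v=0$. For large $\kappa>0$, the quadratic form of
	\[
		a_1=\kappa\Pi-\bA\Pi-\Pi\bA^\top
	\]
	is therefore positive definite on $\ker a_0$. On the unit sphere, this form is positive in a neighborhood of $\ker a_0$, and the form of $a_0$ is bounded away from zero outside that neighborhood. Hence there is an $\epsilon_0>0$ such that $a_0+\epsilon'a_1$ is positive definite for all $\epsilon'\in(0,\epsilon_0]$.

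	Put $\epsilon=\epsilon_0e^{-\kappa T}$ and $a(t)=a_0+\epsilon e^{\kappa t}a_1$. The solution of
	\[
		\dd X_t=\bA X_t\dd t+a(t)^{1/2}\dd W_t,\qquad X_0\sim N(0,I+\epsilon\Pi),
	\]
	is admissible on $[0,T]$. The matrix $\Gamma(t)=I+\epsilon e^{\kappa t}\Pi$ solves $\Gamma'=\bA\Gamma+\Gamma\bA^\top+a$, so it is the covariance of $X_t$. Since $\Pi\bC^\top=0$, we obtain for $s\le t$
	\[
		\Cov(\bC X_t,\bC X_s)=\bC e^{(t-s)\bA}\Gamma(s)\bC^\top=R(t-s).
	\]
	Adjoining $d-n$ independent Brownian coordinates proves (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
	Clearly (B) implies (A). Assume (A), and take $Y=f(X)$. By Theorem~\ref{thm:finite}, $n(Y)\le d$ and $\Sigma$ is positive definite.

	We use the following observation. Let $\zeta_0$ belong to the complexifications of both $H_0^-$ and $H_0^+$, and suppose that its time shifts satisfy $\|\zeta_h-\zeta_0\|_2\le C|h|$. Then $\zeta_0=0$. Indeed, $\zeta_0$ is measurable with respect to both the past and the future of $X$. By the Markov property,
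	\[
		\zeta_0=\E[\zeta_0\mid X_u,\ u\le0]=g(X_0)
	\]
	for a Borel function $g$. Stationarity gives $\zeta_t=g(X_t)$, and Proposition~\ref{prop:smooth} applies to the real and imaginary parts of $\zeta$.

	Let $Y_t=\int e^{i\nu t}\dd\hat Y(\nu)$ be the spectral representation, and let $\omega\in\R$. By the mean ergodic theorem, $\hat Y(\{\omega\})$ is the $L^2$ limit of $S^{-1}\int_0^Se^{-i\omega t}Y_t\dd t$, both as $S\to\infty$ and as $S\to-\infty$. Its time shifts are $e^{i\omega t}\hat Y(\{\omega\})$. By the observation it vanishes, so the spectral measure has no atoms.

	On $[0,\infty)$, the function $R$ is a bounded exponential polynomial. It is thus the sum of a trigonometric polynomial and an exponentially decaying term, and the first summand vanishes because there are no atoms. Hence $Y$ has a rational spectral density $\Phi$ without real poles.

	Suppose that $w^*\Phi(\omega)w=0$ for some $\omega\in\R$ and $w\in\mathbb C^p$, and put $y=w^*Y$. The spectral density of $y$ is smooth and nonnegative, so it is $O((\nu-\omega)^2)$ near $\omega$. We can therefore define
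	\[
		\zeta_t=\int\frac{e^{i\nu t}}{i(\nu-\omega)}\dd\hat y(\nu).
	\]
	This stationary process satisfies
	\begin{equation}\label{eq:coboundary}
		e^{-i\omega t}\zeta_t-\zeta_0=\int_0^te^{-i\omega u}y_u\dd u,
	\end{equation}
	and in particular $\|\zeta_h-\zeta_0\|_2\le C|h|$. We average \eqref{eq:coboundary} over $t$ between $0$ and $S$ and let $S\to\pm\infty$. The average of $e^{-i\omega t}\zeta_t$ tends to zero, because $\zeta$ has no spectral atom. Hence $\zeta_0$ belongs to the complexifications of $H_0^+$ and $H_0^-$. The observation gives $\zeta=0$. Then $y=0$ by \eqref{eq:coboundary}, and so $w=0$. Thus $\Phi(\omega)$ is positive definite for every $\omega$.

	To study high frequencies, we use Lemma~\ref{lem:linear}. Whenever $Y$ has a spectral density, so does $Z$, and the Riemann--Lebesgue lemma gives $e^{t\bA}\to0$. For small $\epsilon\ge0$, the Fourier transform of $R_\epsilon(t)=e^{\epsilon|t|}R(t)$ is therefore
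	\[
		\Phi_\epsilon(\nu)=\bC(i\nu-\epsilon-\bA)^{-1}\bC^\top+\big(\bC(i\nu-\epsilon-\bA)^{-1}\bC^\top\big)^*.
	\]
	Expanding the resolvent gives, uniformly for small $\epsilon\ge0$,
	\begin{equation}\label{eq:highfreq}
		\nu^2\Phi_\epsilon(\nu)=\Sigma-2\epsilon R(0)+O(|\nu|^{-1}),\qquad|\nu|\to\infty.
	\end{equation}
	The case $\epsilon=0$, together with the positivity of $\Sigma$ and $\Phi$, proves (C).

	Conversely, assume (C). By \eqref{eq:highfreq}, $(1+\nu^2)\Phi_\epsilon(\nu)$ converges to $(1+\nu^2)\Phi(\nu)$ uniformly in $\nu$ as $\epsilon\downarrow0$. Hence $\Phi_\epsilon\ge0$ for some $\epsilon>0$, and $R_\epsilon$ is a covariance function. Its Hankel rank is $n=n(Y)$, because $R_\epsilon(u+v)=e^{\epsilon u}R(u+v)e^{\epsilon v}$ for $u,v\ge0$. Lemma~\ref{lem:linear} gives $R_\epsilon(t)=\tilde\bC e^{t\tilde\bA}\tilde\bC^\top$ for $t\ge0$, with $\tilde\bA+\tilde\bA^\top\le0$.

	Let $X$ be the stationary Ornstein--Uhlenbeck process with drift matrix $\tilde\bA-\epsilon I$ and diffusion matrix $2\epsilon I-\tilde\bA-\tilde\bA^\top\ge2\epsilon I$. Its stationary covariance is $I$, so $\tilde\bC X$ has covariance $R$. Adjoining $d-n$ independent stationary Ornstein--Uhlenbeck coordinates proves (B).
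\end{proof}

\subsection{Proofs of Section~\ref{sec:appl}}

\begin{proof}[Proof of Corollary~\ref{cor:vol}]
	Realized variances converge in probability to the quadratic variation. Hence $[\log S]$ and $[\log S^*]$ have the same law. In particular, $[\log S]$ has a continuous derivative $V$ such that $\log(V/v)$ has the law of $G$. By Fubini's theorem, $V_u=f(u,X_u)$ almost surely for every $u$ in a set $\mathcal T\subset[0,T]$ of full measure.

	For $u<u'$ we have
	\[
		\Cov(G_{u'},G_u)=\sum_{i=1}^ne^{-k_iu'}\psi_i(u),\qquad\psi_i(u)=\sum_{j=1}^nw_iw_j\rho_{ij}\frac{e^{k_iu}-e^{-k_ju}}{k_i+k_j}.
	\]
	The only growing exponential in $\psi_i$ is $e^{k_iu}$, and its coefficient is positive. The $\psi_i$ are thus linearly independent, and so are the functions $e^{-k_iu'}$. By analyticity, both families remain independent on every set of positive measure. We can therefore choose $n$ times in $\mathcal T\cap[0,T/3]$ and $n$ times in $\mathcal T\cap[2T/3,T]$ for which the cross-covariance matrix of $G$ is nonsingular. Theorem~\ref{thm:rank}, applied to the values of $\log(V/v)$ at these times, gives $n\le d$.
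\end{proof}

\end{document}
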